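\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\begin{document}

\title{A short classification of elliptic minuscule pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction : from simple reductions to local Galois groups}

Elliptic minuscule pairs arise from a problem of Murty and Patankar \cite{MP}.

{\bf Question 1.1.} \emph{Suppose that the geometric endomorphism algebra of an abelian variety $A$ over a number field $F$ is a field $E$. Once $F$ is large enough, is the reduction of $A$ simple at a set of places of positive density}?

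Zywina \cite{Zy} showed that the Mumford--Tate conjecture implies a positive answer, with density $1$. Murty and Zong \cite{MZ} (see also their survey \cite{MZ2}) gave a sufficient condition at one prime $\ell$. Let $M_\ell$ be the image of $\Gal(\overline F/F)$ acting on $H_\ell=H^1(A_{\overline F},\Q_\ell)$, and let $M_\ell^{\mathrm{Zar}}$ be its Zariski closure. For a place $\mathfrak l$ of $E$ above $\ell$, let $V_{\mathfrak l}$ be the $E_{\mathfrak l}$-component of $H_\ell$, and let $G_{\mathfrak l}$ be the derived group of the image of $M_\ell^{\mathrm{Zar}}$ in $\GL(V_{\mathfrak l})$. We take these groups and their tori over $\Q_\ell$, where Bogomolov's openness theorem applies.

{\bf Theorem 1.2} (\cite{MZ}, 1.5). \emph{Assume that all endomorphisms of $A$ are defined over $F$, that $M_\ell^{\mathrm{Zar}}$ is connected, and that for some $\mathfrak l$ a maximal torus of $G_{\mathfrak l}$ acts irreducibly on the $E_{\mathfrak l}$-space $V_{\mathfrak l}$. Then $A$ has absolutely simple reduction at a set of places of positive density. Moreover, for each prime $l$, the weights of the identity component of $M_l^{\mathrm{Zar}}$ on $H_l$ have multiplicity one.}

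The hypothesis leads to a local problem.

{\bf Question 1.3.} \emph{Which absolutely irreducible representations of a semi-simple group over an $\ell$-adic field remain irreducible on some maximal torus}?

The main theorem of \cite{MZ} is the complete answer for connected Dynkin diagrams, stated below as Theorem 3.1. Our purpose is to give a short proof of it. For completeness, \S2 also proves Theorem 1.2 and the reduction of Question 1.3 to Weyl groups, by condensed forms of the original arguments.

The only earlier proof of the classification known to us is that of \cite{MZ}, \S\S4--12. It quotes the classifications of solvable $2$-transitive groups and of solvable groups transitive on $r$-subsets, as well as the presentations of maximal pro-$2$ and pro-$3$ Galois groups. It also enumerates the solvable groups with two orbits on the halves of a set, and the solvable subgroups of $\mathrm{Sp}_6(\F_2)$ transitive on $28$ points. None of this is needed here. The savings come from four sources.

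--- The trinomial $x^{\ell^d}-\pi x-\pi$ supplies all the wild examples in types $A$, ${}^2A$ and $E_7$. In the other direction, ramification reduces type $A$ to a divisibility, and a fixed point reduces type ${}^2A$ to type $A$.

--- One bound on metacyclic $2$-groups excludes all the large spin representations.

--- The vector representations of $D_n$ and ${}^2D_n$ are decided by one norm equation.

--- The weights of $E_6$ and $E_7$ are described by pairs in sets of $9$ and $8$ points, so that the earlier examples can be used again.

Several steps are kept from \cite{MZ}: the first part of (4.1), the group in the third part of (4.2), the hyperplanes in (6.1), the passage to a $2$-group and from $B_{n-1}$ to $D_n$ in \S7, and the easy cases of \S8. The structure of primitive local Galois groups is well known (\cite{Da}, \cite{DDM}). The trinomial is an Eisenstein polynomial whose ramification polygon has one side, a class studied in \cite{GP}. The norm equation comes from the usual description of tori in orthogonal groups \cite{BCM}.

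\section{Elliptic minuscule pairs}

From now on $K$ is a finite extension of $\Q_\ell$, with residue field of cardinality $q=\ell^f$, uniformizer $\pi$ and absolute Galois group $\Gamma$. The valuation $v$ of $\overline K$ is normalized by $v(\pi)=1$. All actions of $\Gamma$ are continuous.

Let $R$ be a reduced root system with a chosen base, $W$ its Weyl group and $D$ its Dynkin diagram, so that $\Aut(R)=W\rtimes\Aut(D)$. Let $\epsilon:\Gamma\to\Aut(D)$ be a homomorphism, called the \emph{index}. Let $\omega$ be a dominant weight fixed by $\epsilon(\Gamma)$. We assume that $\omega$ is \emph{minuscule}, that is, that the weights of the corresponding irreducible representation form the single orbit
\[X=W\omega.\]
Then $\omega$ is the sum of the fundamental weights over a set $\alpha$ of vertices of $D$.

{\bf Definition 2.1.} \emph{The pair $(D,\alpha)$, with index $\epsilon$, is elliptic over $K$ if $\epsilon$ lifts to a homomorphism $\rho:\Gamma\to\Aut(R)$ whose image is transitive on $X$.}

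The lifts of $\epsilon$ are the maps $\sigma\mapsto w_\sigma\epsilon(\sigma)$ with $w$ a $1$-cocycle in $W$. So this agrees with the definition by $W$-torsors in \cite{MZ}, 2.2.

{\bf Theorem 2.2} (\cite{MZ}, 2.3). \emph{Let $V$ be an absolutely irreducible representation, with finite kernel, of a semi-simple group $G$ over $K$. Some maximal $K$-torus of $G$ is irreducible on $V$ if and only if $V$ is minuscule and its pair $(D,\alpha)$ is elliptic.}

\begin{proof} A $K$-torus $T$ is irreducible on $V$ exactly when its weights have multiplicity one and form one $\Gamma$-orbit. If $T$ is maximal, $\Gamma$ acts on its characters by a lift $\rho_T$ of the index. This action permutes the vertices of the convex hull of the weights, and these vertices are the Weyl orbit of the highest weight. The condition is therefore necessary.

Conversely, let $\rho$ be as in (2.1). We may assume $G$ simply connected. Take any maximal $K$-torus $T$, write $\rho(\sigma)=w_\sigma\rho_T(\sigma)$, and let $T'$ be the twist of $T$ by the cocycle $w$. An invariant cocharacter of $T'$ is constant on $X$. It is zero, because $X$ has sum zero and spans the characters rationally. Thus $T'$ is anisotropic, and $H^2(K,T')=0$ by Tate--Nakayama duality (\cite{SeGC}, II.5.8). This group contains the obstruction to lifting $w$ to a cocycle $n$ in $N_G(T)$ (\cite{SeGC}, I.5.6), so $n$ exists. Kneser's theorem $H^1(K,G)=1$ \cite{Kn} gives $n_\sigma=g^{-1}\sigma(g)$ with $g\in G(\overline K)$. The torus $gTg^{-1}$ is defined over $K$, and $\Gamma$ permutes its weights through $\rho$.
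\end{proof}

2.3. \emph{Proof of Theorem} 1.2. By Faltings \cite{Fa}, $M_\ell^{\mathrm{Zar}}$ is reductive with commutant $E\otimes\Q_\ell$. So $H_\ell\otimes\overline\Q_\ell$ is a sum of pairwise non-isomorphic irreducible modules $V_\sigma$, indexed by the embeddings $\sigma:E\to\overline\Q_\ell$. They have equal dimension, as $H_\ell$ is free over $E\otimes\Q_\ell$.

Let $T$ be a maximal torus of $M_\ell^{\mathrm{Zar}}$ whose image contains the given torus. For $\sigma$ above $\mathfrak l$, the weights of $V_\sigma$ have multiplicity one and are conjugate over $E_{\mathfrak l}$. As in (2.2), they form a Weyl orbit. If $V_\tau$ has one of these weights, it has them all, hence has the same character as $V_\sigma$, and $\tau=\sigma$. Thus the weights of $T$ on the $\Q_\ell$-space $V_{\mathfrak l}$ are conjugate over $\Q_\ell$ and have multiplicity one in $H_\ell$.

Choose $N\geq1$ killing all roots of unity of degree at most $(2\dim A)^2$ over $\Q$. By Bogomolov \cite{Bo}, $M_\ell$ is open in $M_\ell^{\mathrm{Zar}}(\Q_\ell)$. So there is $u\in M_\ell\cap T(\Q_\ell)$ such that distinct weights take distinct values at $u^N$. The characteristic polynomial of $u^N$ on $V_{\mathfrak l}$ is then irreducible over $\Q_\ell$, and its roots are simple eigenvalues on $H_\ell$. This property of an element of $M_\ell$ is invariant under conjugation, and is open by Krasner's lemma. By Chebotarev's theorem it holds for Frobenius at a set of places $s\nmid\ell$ of good reduction which has positive density.

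For such $s$, let $\theta$ be the $N$-th power of the Frobenius endomorphism of the reduction $A_s$. The commutative algebra $E[\theta]\otimes_EE_{\mathfrak l}$ acts faithfully and irreducibly on $V_{\mathfrak l}$, so it is a field. Hence so is $\Q[\theta]$, and the characteristic polynomial of $\theta$ is a power of an irreducible polynomial over $\Q$. Having a simple root, it is irreducible. By the choice of $N$, no ratio of two distinct roots is a root of unity. So every $\theta^k$, $k\geq 1$, has irreducible characteristic polynomial, and $A_s$ is absolutely simple.

Finally, given $l$, take such an $s$ prime to $l$. Some $\theta^k$ lies in the identity component of $M_l^{\mathrm{Zar}}$ and has distinct eigenvalues. A maximal torus containing it has no multiple weight. \hfill$\square$

\section{Simple elliptic pairs}

Suppose $D$ connected, with the numbering of \cite{Bou}. The minuscule vertices are all those of $A_n$, the vertex $\alpha_n$ of $B_n$, $\alpha_1$ of $C_n$, $\alpha_1,\alpha_{n-1},\alpha_n$ of $D_n$, $\alpha_1,\alpha_6$ of $E_6$, and $\alpha_7$ of $E_7$. The three minuscule vertices of $D_4$ are equivalent under $\Aut(D)$, and we always call the chosen one $\alpha_1$.

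Since the index fixes $\alpha$, it can be nontrivial only for $({}^2A_{2r-1},\alpha_r)$, $r\geq2$, and $({}^2D_n,\alpha_1)$, $n\geq4$. It is then the character of a quadratic extension, which we denote by $K'/K$.

{\bf Theorem 3.1} (\cite{MZ}, 3.2). \emph{A minuscule pair with connected diagram is elliptic over $K$ if and only if it is one of the following.}
\begin{itemize}
\item[$A$)] \emph{$(A_{N-1},\alpha_r)$ and $(A_{N-1},\alpha_{N-r})$, where $1\leq r\leq N/2$ and one of these conditions holds}:
\begin{itemize}
\item \emph{$r=1$};
\item \emph{$r=2$ and $N$ is a power of $\ell$};
\item \emph{$r=2$, $N=p$ is a prime other than $\ell$, and $\F_p^\times=\langle-1,q\rangle$};
\item \emph{$r=3$, $N=8$ and $\ell=2$};
\item \emph{$r=3$, $N=32$, $\ell=2$ and $5\nmid f$.}
\end{itemize}
\item[${}^2A$)] \emph{$({}^2A_3,\alpha_2)$}; \emph{and $({}^2A_5,\alpha_3)$ if $\ell=5$, or if $K'/K$ is ramified and $q$ generates $\F_5^\times$.}
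\item[$B$)] \emph{$(B_n,\alpha_n)$, $n\geq3$, if $n\leq4$ or $\ell=2$.}
\item[$C$)] \emph{$(C_n,\alpha_1)$, $n\geq2$.}
\item[$D$)] \emph{$(D_n,\alpha_1)$, $n\geq4$, if $n$ is even or $\ell=2$}; \emph{and $(D_n,\alpha_{n-1})$, $(D_n,\alpha_n)$, $n\geq5$, if $n=5$ or $\ell=2$.}
\item[${}^2D$)] \emph{$({}^2D_n,\alpha_1)$, $n\geq4$.}
\item[$E_6$)] \emph{$(E_6,\alpha_1)$ and $(E_6,\alpha_6)$, if $\ell=3$ or $q\equiv\pm2,\pm4$ mod $9$.}
\item[$E_7$)] \emph{$(E_7,\alpha_7)$, if $\ell=2$.}
\end{itemize}

The condition $\F_p^\times=\langle-1,q\rangle$ says that $\langle q\rangle$ has index $1$ when $p\equiv1$ mod $4$, and index at most $2$ when $p\equiv3$ mod $4$. This is its form in \cite{MZ}. The case ${}^2D_4$ is treated in \cite{MZ}, \S10, although it is absent from the list printed there.

The theorem is the union of Propositions 5.2, 6.2, 7.2, 8.1, 8.2, 9.1 and 10.1.

\section{Two lemmas}

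We use standard facts on local fields \cite{SeLF}. If $\fG$ is a finite quotient of $\Gamma$, let $P\subset I$ be the images of wild inertia and inertia, and $\phi$ the image of a Frobenius lift. The subgroups $P$ and $I$ are normal, $P$ is an $\ell$-group, and $I/P$ is cyclic of order prime to $\ell$. The element $\phi$ generates $\fG/I$ and acts on $I/P$ by the $q$-th power. So $\fG$ is solvable and $\fG/P$ is \emph{metacyclic}: it has a cyclic normal subgroup with cyclic quotient. Every finite cyclic group is an unramified quotient of $\Gamma$.

Recall also Galois's theorem (\cite{Hu}, II.3.2). A solvable primitive permutation group has the form $V\rtimes\fG_0$, where $V=\F_p^d$ acts on itself by translations and $\fG_0\subset\GL(V)$. The subgroup $V$ is the only minimal normal subgroup and is its own centralizer. In particular, it is the only nontrivial abelian normal subgroup.

{\bf Lemma 4.1.} \emph{Let $\fG$ be the image of a transitive action of $\Gamma$ on $N$ points.}

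1) \emph{A normal subgroup of $\fG$ of order prime to $N$ is trivial. In particular, $P=1$ if $\ell\nmid N$.}

2) \emph{If $\fG=V\rtimes\fG_0$ is primitive and not cyclic, then either}

--- (wild case) \emph{$p=\ell$ and $P=V$, or}

--- (tame case) \emph{$N=p\neq\ell$, $I=V$ and $\fG_0=\langle q\rangle\subset\F_p^\times$.}

\begin{proof} 1) The orbits of a normal subgroup have a common size, which divides both its order and $N$.

2) If $P\neq1$, its center is a nontrivial abelian normal subgroup of $\fG$, hence is $V$. Then $P$ centralizes $V$, and $P=V$. If $P=1$, then $I$ is cyclic and nontrivial. So $I=V=\F_p$, and $\phi$ acts on it as $q$.
\end{proof}

{\bf Lemma 4.2.} 1) \emph{If $\ell\nmid N$, then $\Gamma$ acts on the roots of $x^N-\pi$ as the group of maps $a\mapsto q^ia+b$ acts on $\Z/N\Z$.}

2) \emph{If $N=\ell^d>1$, inertia is $2$-transitive on the roots of $x^N-\pi x-\pi$. For odd $\ell$, the splitting field contains $\sqrt\pi$.}

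3) \emph{For each $n\geq1$, $\Gamma$ has a transitive action with $n$ blocks of size $\ell$ whose image contains, for every block, an $\ell$-cycle supported on that block.}

\begin{proof} 1) Write the roots as $\zeta^a\pi^{1/N}$, with $\zeta$ a primitive $N$-th root of unity. Inertia acts by all translations, and a Frobenius lift fixing $\pi^{1/N}$ multiplies $a$ by $q$.

2) Let $x$ and $x+z$ be distinct roots. The polynomial is Eisenstein, so $v(x)=1/N$ and $v(z)>0$. Subtracting the two equations gives
\[z^{N-1}=\pi-\sum_{0<j<N}\binom Nj x^{N-j}z^{j-1}.\]
The binomial coefficients are divisible by $\ell$, so each term of the sum has valuation $>1$. Hence $z^{N-1}=\pi u$ with $v(u-1)>0$, and $v(z)=1/(N-1)$. The ramification index of $K(x,z)/K$ is thus divisible by $N(N-1)$. So the orbit of $(x,x+z)$ under inertia contains all ordered pairs of distinct roots. If $\ell$ is odd, $N-1$ is even and $u$ is a square in $K(x,z)$ by Hensel's lemma. Then $\pi$ is a square there too.

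3) Let $M/K$ be unramified of degree $n$, with group $\Delta$ and residue field $k$. The decomposition $M^\times=\pi^{\Z}\times k^\times\times(1+\pi\mathcal O_M)$ shows that the additive group $k$ is a quotient of the $\Delta$-module $M^\times$. By the normal basis theorem, so is $\F_\ell[\Delta]$. Local class field theory now gives a cyclic extension $L/M$ of degree $\ell$ with $n$ conjugates over $K$, linearly disjoint over $M$. Let $\Gamma$ act on the $K$-embeddings $L\to\overline K$, grouped by their restrictions to $M$.
\end{proof}

\section{Type $A$}

For $(A_{N-1},\alpha_r)$, the set $X$ consists of the $r$-subsets of a set of $N$ points, and $W=\fS_N$. A group transitive on $r$-subsets is called \emph{$r$-homogeneous}. By taking complements we may suppose $r\leq N/2$.

The next lemma is due to Livingstone and Wagner \cite{LW}. We recall its standard proof by linear algebra (cf.\ \cite{St}, Chapters 4--5).

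{\bf Lemma 5.1.} \emph{If $k\leq r\leq N/2$, an $r$-homogeneous group of degree $N$ is $k$-homogeneous.}

\begin{proof} Let $L_j$ be the real vector space with the $j$-subsets as orthonormal basis. Let $U:L_j\to L_{j+1}$ send a set to the sum of the sets containing it. On $L_j$ one has $U^*U-UU^*=N-2j$, so $U$ is injective for $j<N/2$. Taking invariants, we see that the number of orbits on $j$-subsets is nondecreasing for $j\leq N/2$.
\end{proof}

{\bf Proposition 5.2.} \emph{For $1\leq r\leq N/2$, the group $\Gamma$ has an $r$-homogeneous action of degree $N$ exactly in the cases of $(3.1)$, $A)$.}

\begin{proof} For $r=1$ take an unramified cyclic action. Let $r\geq2$. The image $\fG$ of an $r$-homogeneous action is $2$-homogeneous by (5.1), hence primitive. It is not cyclic, since $\binom N2>N$. So (4.1), 2) applies to $\fG=V\rtimes\fG_0$, with $N=p^d$.

--- \emph{Case $r=2$.} A pair $\{a,b\}$ in $V$ is determined up to translation by $\pm(a-b)$. Hence the tame group is $2$-homogeneous exactly when $\F_p^\times=\langle-1,q\rangle$, and (4.2), 1) realizes it. In the wild case $N$ is a power of $\ell$, and (4.2), 2) realizes every such degree.

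--- \emph{Case $r\geq3$, necessity.} Now $N\geq6$ and $\fG$ is $3$-homogeneous. If $d=1$, then $\binom p3$ divides $p(p-1)$, so $p-2$ divides $6$. This is false for a prime $p\geq7$. Thus $d\geq2$ and we are in the wild case. For odd $p$ there are both collinear and non-collinear triples, so $p=\ell=2$ and $d\geq3$. Some $4$-subsets are then affine planes and others are not, so $r=3$ by (5.1).

Each triple in $\F_2^d$ is a translate of $U\setminus\{0\}$ for a unique $2$-dimensional subspace $U$. So $3$-homogeneity means that $\fG_0$ is transitive on these subspaces, whose number is
\[m=(2^d-1)(2^{d-1}-1)/3.\]
Likewise, $2$-homogeneity means that $\fG_0$ is transitive on $V\setminus\{0\}$.

We bound $\fG_0=\fG/P$ by the classical argument for semi-linear groups. Let $t$ generate $I/P$, and let $C$ be its centralizer in $\fG_0$. Then $C$ is normal, and it is abelian because $C/\langle t\rangle$ is cyclic. By Clifford's theorem, $V$ is the direct sum of its $C$-isotypic components, which $\fG_0$ permutes. By transitivity every vector lies in a component, so there is only one. Hence $C$ spans a field $k\subset\End(V)$. The group $\fG_0/C$ acts faithfully on $k$, since $t\in k$. As $V$ is a $k$-vector space,
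\[|C|\ \text{ divides }\ 2^d-1,\qquad (\fG_0:C)\ \text{ divides }\ d.\]
Since $m$ divides $|\fG_0|$, we find that $2^{d-1}-1$ divides $3d$. So $d=3$ or $5$.

If $d=5$, then $m=155$, whence $|C|=31$ and $C\neq\fG_0$. Thus $t^{31}=1$ and $t^q=\phi t\phi^{-1}\neq t$. So $2^f\not\equiv1$ mod $31$, that is, $5\nmid f$.

--- \emph{Case $r=3$, sufficiency.} Let $\ell=2$, and let $d=3$, or $d=5$ with $5\nmid f$. The action (4.2), 2) falls under the wild case of (4.1), and $2^d-1$ divides $|I/P|$. When $d=5$, $q$ has order $5$ mod $31$, so the order of $\phi$ in $\fG_0$ is divisible by $5$. Hence $m$, which is $7$ or $155$, divides $|\fG_0|$. The stabilizer in $\GL_d(\F_2)$ of a $2$-dimensional subspace has order $24$ or $2^6\cdot6\cdot168$ respectively, which is prime to $m$. So $\fG_0$ is transitive on the $m$ subspaces.
\end{proof}

\section{Type ${}^2A$}

Here $X$ consists of the $r$-subsets of a set $\Omega$ of $2r$ points. We have $\Aut(R)=\{\pm1\}\times\fS_{2r}$, where $-1$ takes each subset to its complement. A lift of $\epsilon$ is therefore an action of $\Gamma$ on $\Omega$. If the lift is transitive on $X$, this action is transitive on \emph{bisections}, the unordered partitions of $\Omega$ into two equal halves.

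{\bf Lemma 6.1.} \emph{If $r\geq3$, a solvable subgroup of $\fS_{2r}$ transitive on bisections fixes a point.}

\begin{proof} Say that a bisection \emph{cuts} a set if both halves meet it. Suppose that no point is fixed. If the group is intransitive, its smallest orbit has between $2$ and $r$ points. Some bisections cut this orbit and others do not, which is impossible. If the group is transitive and imprimitive, one bisection cuts at most one block (fill a half block by block), while another cuts at least two. This is also impossible.

So the group is primitive, and acts affinely on $\Omega=\F_2^d$ with $d\geq3$. Take a bisection into parallel hyperplanes, and exchange a point of one half with a point of the other. The new halves are not hyperplanes, since distinct hyperplanes share at most $2^{d-2}<2^{d-1}-1$ points. Again there are two orbits.
\end{proof}

{\bf Proposition 6.2.} \emph{The pair $({}^2A_{2r-1},\alpha_r)$ is elliptic exactly in the cases of $(3.1)$, ${}^2A)$.}

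\begin{proof} Suppose that $\Gamma$ fixes $o\in\Omega$. An element $Y\in X$ is specified by a sign, recording whether $o\in Y$, and by the other $r-1$ points of the half containing $o$. The group $\Gamma$ acts on the sign through $\epsilon$. So it is transitive on $X$ if and only if $\Gal(\overline K/K')$ is $(r-1)$-homogeneous on the $2r-1$ points other than $o$.

For $r=2$, an unramified cyclic action of degree $3$ has this property. For $r\geq3$, a fixed point is forced by (6.1). By (5.2), odd degree allows only $r-1\leq2$. It remains to consider $r=3$.

A solvable $2$-homogeneous group of degree $5$ lies in the affine group of $\F_5$, of order $20$. It is the whole group, since the subgroup of order $10$ preserves the sides of a pentagon. So the pair is elliptic exactly when this affine group is the Galois group of an extension $L/K$ not containing $K'$. Any extension with this group has just one quadratic subfield.

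If $\ell\neq5$, then by (4.1) and (4.2) the group occurs exactly when $q$ generates $\F_5^\times$. The quadratic subfield is then the unramified one, as $I=V$. If $\ell=5$, (4.2), 2) gives an extension with quadratic subfield $K(\sqrt\pi)$. There are two such fields as $\pi$ varies, so we can avoid $K'$.
\end{proof}

\section{Types $B$ and $D$ : spin weights}

Let $\fW_n$ be the group of signed permutations of $e_1,\dots,e_n$. Let $\chi:\fW_n\to\{\pm1\}$ be the product of the signs and $\fW_n^+$ its kernel. For $(B_n,\alpha_n)$, we have $W=\fW_n$, and $X$ is, up to scale, the cube $\{\pm e_1\pm\dots\pm e_n\}$. For $(D_n,\alpha_{n-1})$ and $(D_n,\alpha_n)$, we have $W=\fW_n^+$, and $X$ consists of the $2^{n-1}$ vertices with a given product of signs.

{\bf Lemma 7.1.} \emph{If $n\geq6$, every metacyclic $2$-subgroup $\fG$ of $\fW_n^+$ has order less than $2^{n-1}$.}

\begin{proof} Suppose $|\fG|\geq2^{n-1}$. Write $n=m+k$, with $m\geq4$ a power of $2$ and $0\leq k<m$. As $\fS_m\times\fS_k$ has odd index in $\fS_n$, we may assume $\fG\subset\fW_m\times\fW_k$. The subgroup $\fH=\fG\cap(\fW_m^+\times\fW_k^+)$ has index at most $2$, and index $1$ if $k=0$.

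A cycle of length $>m$ of an element of $\fG$ on the vectors $\pm e_i$ must fill the set $Y=\{\pm e_1,\dots,\pm e_m\}$. The product of the first $m$ signs is then $-1$. So $\fH$ has exponent dividing $m$. Since $\fH$ is metacyclic,
\[\max(2^{m-1},2^{n-2})\leq|\fH|\leq m^2.\]
This forces $m=4$, $n=6$, $|\fH|=16$ and $|\fG|=32$.

Write $\fH=\langle a\rangle\rtimes\langle b\rangle$ with $a,b$ of order $4$. As $b^2$ commutes with $a$, the involutions of $\fH$ are $a^2$, $b^2$ and $a^2b^2$. They fix $e_5$ and $e_6$, because $\fW_2^+$ has exponent $2$, so they act nontrivially on $Y$. The kernel of $\fG$ on $Y$ lies in $\fH$ and has no involution. Hence $\fG$ embeds in $\fS_8$, where an element of order $8$ generates its own centralizer.

Now write $\fG=\langle t\rangle\langle u\rangle$ with $\langle t\rangle$ normal. If $t$ has order $8$, then $u^2$ commutes with $t$, so $u^2\in\langle t\rangle$. Otherwise $t$ has order $4$ and $u$ has order $8$. Then $t^2$ commutes with $u$, so $t^2\in\langle u\rangle$. In both cases $|\fG|\leq16$, a contradiction.
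\end{proof}

{\bf Proposition 7.2.} \emph{Let $n\geq3$. Each of $(B_n,\alpha_n)$, $(D_{n+1},\alpha_n)$ and $(D_{n+1},\alpha_{n+1})$ is elliptic if and only if $n\leq4$ or $\ell=2$.}

\begin{proof} Embed $\fW_n$ in $\fW_{n+1}^+$ by $g\mapsto(g,\chi(g))$. Forgetting the last coordinate identifies each half-cube equivariantly with the $n$-cube. So it is enough to prove sufficiency for $B_n$ and necessity for $D_{n+1}$.

If $\ell=2$, identify the blocks in (4.2), 3) with the sets $\{\pm e_i\}$. The image contains all sign changes and is transitive on the cube.

If $n=3$ or $4$, the cube is the product of a square with a segment or with a second square. Let $\Gamma$ rotate the first square through its unramified quotient of order $4$. Identify the vertices of the second factor with the roots of $x^2-\pi$ or $x^4-\pi$, opposite vertices corresponding to opposite roots. Every permutation commuting with negation is a symmetry of this factor, so we obtain $\Gamma\to\fW_2\times\fW_{n-2}$. Inertia is trivial on the first factor and transitive on the second. Hence $\Gamma$ is transitive on the product.

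If $\ell$ is odd, a transitive image in $\fW_{n+1}^+$ is metacyclic by (4.1), 1), and its order is divisible by $2^n$. Applying (7.1) to a Sylow $2$-subgroup gives $n\leq4$.
\end{proof}

\section{Types $C$, $D$ and ${}^2D$ : vector weights}

In this section $X=\{\pm e_1,\dots,\pm e_n\}$.

{\bf Proposition 8.1.} \emph{The pair $(C_n,\alpha_1)$ is always elliptic.}

\begin{proof} The group $W=\fW_n$ contains the $2n$-cycle $e_1\mapsto\dots\mapsto e_n\mapsto-e_1$. Take the unramified action in which Frobenius is this cycle.
\end{proof}

{\bf Proposition 8.2.} \emph{Let $n\geq4$. The pair $({}^2D_n,\alpha_1)$ is always elliptic. The pair $(D_n,\alpha_1)$ is elliptic if and only if $n$ is even or $\ell=2$.}

\begin{proof} Choose $\delta\in K^\times$ such that $\Gamma$ acts on $\sqrt\delta$ through $\epsilon$. We seek $\rho:\Gamma\to\fW_n$, transitive on $X$, with $\chi\rho=\epsilon$. By Galois theory, a transitive $\rho$ is the action on the embeddings of a field $M(\sqrt a)$, where $[M:K]=n$ and $a\in M^\times$ is not a square. If $a_1,\dots,a_n$ are the images of $a$ under the embeddings of $M$, then $\Gamma$ acts on $\prod\sqrt{a_i}$ through $\chi\rho$. So we must solve
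\[\mathrm N_{M/K}(a)\in\delta K^{\times2},\qquad [M:K]=n,\qquad a\notin M^{\times2}.\]

--- \emph{Case where $\delta$ is not a square.} The last condition is automatic, and we may take $\delta$ to be a unit or a uniformizer. A unit is a norm from the unramified extension of degree $n$. A uniformizer $\delta$ is the norm of a root of $x^n+(-1)^n\delta$.

--- \emph{Case $\delta=1$.} For even $n$, take $M$ unramified and $a=\pi$. For odd $n$ and any $M$, the norm $M^\times/M^{\times2}\to K^\times/K^{\times2}$ is surjective, as it sends $b\in K^\times$ to $b^n$. If $\ell$ is odd, both groups have order $4$, so the kernel is trivial. If $\ell=2$, the orders are $2^{2+n[K:\Q_2]}$ and $2^{2+[K:\Q_2]}$, so the kernel is nontrivial.
\end{proof}

\section{Type $E_6$}

We use the classical model based on the subsystem $A_2^3$ (cf.\ \cite{Ad}). Divide a set $\Omega$ of nine points into blocks $B_i$, $i\in\Z/3\Z$, of size three. For $a\in B_i$ put $\lambda_a=e_a-\frac13\sum_{b\in B_i}e_b\in\mathbf R^\Omega$. The roots are the $\lambda_a-\lambda_b$ with $a\neq b$ in one block, and the $\pm(\lambda_a+\lambda_b+\lambda_c)$ with one point in each block. The two minuscule orbits are $X$ and $-X$, where
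\[X=\{\lambda_a-\lambda_b:\ a\in B_i,\ b\in B_{i+1},\ i\in\Z/3\Z\}.\]
It is enough to treat $X$, which we identify with the $27$ unordered pairs of points in different blocks.

Let $g\in\fS_3\wr\fS_3$ act by $\lambda_a\mapsto\pm\lambda_{ga}$, with the sign of the permutation that $g$ induces on the blocks. This preserves $R$ and $X$, and gives the natural action on pairs. Since $\Aut(R)=\{\pm1\}\times W$ and $-X\neq X$, it embeds $\fS_3\wr\fS_3$ in $W$. As $|W|=2^7\cdot3^4\cdot5$, the group $\mathfrak P=(\Z/3\Z)\wr(\Z/3\Z)$, of exponent $9$, is a Sylow $3$-subgroup of $W$.

{\bf Proposition 9.1.} \emph{The pairs $(E_6,\alpha_1)$ and $(E_6,\alpha_6)$ are elliptic if and only if $q\not\equiv\pm1$ mod $9$, that is, $\ell=3$ or $q\equiv\pm2,\pm4$ mod $9$.}

\begin{proof} If $\ell=3$, the action (4.2), 3) with $n=3$ is transitive on pairs of points in different blocks.

If $q\equiv\pm2,\pm4$ mod $9$, use (4.2), 1) with $\Omega=\Z/9\Z$, the blocks being the classes mod $3$. The pairs in $X$ are those whose difference is a unit. They form one orbit because $(\Z/9\Z)^\times=\langle-1,q\rangle$.

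Suppose that $q\equiv\pm1$ mod $9$ and that an image $\fG\subset W$ is transitive on $X$. By (4.1), 1), $P=1$ and the cyclic group $I$ is a $3$-group, so its order divides $9$. Then $\langle I,\phi^2\rangle$ is abelian of index at most $2$. So a Sylow $3$-subgroup $\fQ$ of $\fG$ is abelian. It is transitive on $X$, since $|X|$ is a power of $3$. Conjugate it into $\mathfrak P$. By transitivity, some element of $\fQ$ permutes the blocks cyclically, and such an element centralizes only three elements of $(\Z/3\Z)^3$. Hence $|\fQ|\leq9<27$, a contradiction.
\end{proof}

\section{Type $E_7$}

In the model based on the subsystem $A_7$ (cf.\ \cite{Ad}), the roots span the hyperplane $\sum x_i=0$ of $\mathbf R^8$, and
\[X=\Big\{\pm\Big(e_i+e_j-\frac14\sum_{k=1}^8e_k\Big):\ 1\leq i<j\leq8\Big\}.\]
The group $W$ has order $2^{10}\cdot3^4\cdot5\cdot7$ and contains $\{\pm1\}\times\fS_8$.

{\bf Proposition 10.1.} \emph{The pair $(E_7,\alpha_7)$ is elliptic if and only if $\ell=2$.}

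\begin{proof} If $\ell=2$, map $\Gamma$ to $\{\pm1\}\times\fS_8$ by the unramified quadratic character and the action on the roots of $x^8-\pi x-\pi$. Inertia keeps the sign and is transitive on the pairs $\{i,j\}$, while Frobenius changes the sign. So $\Gamma$ is transitive on $X$.

Let $\ell$ be odd, and suppose that an image $\fG\subset W$ is transitive on the $56$ weights. A Sylow $7$-subgroup $\fQ$ of $\fG$ has order $7$. We claim that it is normal. If $P\neq1$, then $\ell=7$ by (4.1), 1), and $\fQ=P$. If $P=1$, then $I$ is cyclic of order dividing $|W|$, so $|\Aut(I)|$ is prime to $7$. Thus $I\fQ$ is abelian. It is normal in $\fG$ because $\fG/I$ is cyclic, and $\fQ$ is characteristic in it. This proves the claim.

After conjugation in $W$, $\fQ$ is generated by the cycle $(1\,2\cdots7)$. Its fixed space is the line through $u=e_8-\frac18\sum e_k$. So $\fG$ sends $u$ to $\pm u$, and preserves the function $|\langle u,x\rangle|=|x_8|$. On $X$ this function takes both values $3/4$ and $1/4$, which contradicts transitivity.
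\end{proof}

\end{document}
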